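\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}
\def\Div{\operatorname{div}}
\def\Re{\operatorname{Re}}
\def\CC{\mathbb C}
\def\BB{\mathbb B}
\def\RR{\mathbb R}
\def\PSH{\mathcal{PSH}}
\def\LL{\mathcal L}
\def\HH{\mathcal H}
\def\FF{\mathcal F}
\def\eps{\varepsilon}
\def\phi{\varphi}

\title[Sharp exceptional sets for pseudoconvexity]
{Sharp exceptional sets in the local characterization of pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $C^{1,\omega}$-smooth domain in $\CC^n$ is pseudoconvex if almost every
boundary point, for the Hausdorff measure with gauge $t^{2n-2}\omega(t)$,
admits a local plurisubharmonic function that is nontangentially unbounded
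from above. For every modulus $\omega$, examples show that neither the gauge
nor the word `nontangentially' can be given up. This sharpens a theorem of
Nikolov, Pflug, Thomas and Zwonek and answers a question of Nguyen and Thomas.
\end{abstract}

\maketitle

\section{Introduction and results}

A pseudoconvex domain $D\subset\CC^n$, $n\ge2$, carries a plurisubharmonic
function that tends to $\infty$ at every boundary point. Nikolov, Pflug,
Thomas and Zwonek \cite{NPTZ} studied how much of this property forces
pseudoconvexity. They proved the following:
\smallskip

(i) it suffices that for each $a\in\partial D$ some function $u_a$,
plurisubharmonic on the part of $D$ near $a$, satisfies
$\lim_{z\to a}u_a(z)=\infty$;

(ii) for $C^2$-smooth $D$, the condition $\limsup_{z\to a}u_a(z)=\infty$
suffices;

(iii) for each $\alpha<1$, some bounded non-pseudoconvex
$C^{1,\alpha}$-smooth domain in $\CC^2$ carries a negative plurisubharmonic
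function $u$ whose upper limit is $0$ at every boundary point.
\smallskip

Statement (iii) is their main theorem. Applied to $-\log(-u)$, it shows that
(ii) fails for $C^{1,\alpha}$-smooth domains. Nguyen and Thomas
\cite[Proposition 1.2]{NT} later found a non-pseudoconvex $C^{1,1}$-smooth
domain in $\CC^2$ with a dense set of strictly pseudoconvex boundary points,
which gives (iii) for $\alpha=1$.

We shall determine, for every modulus of continuity of the normal, how small
the exceptional set in such an example can be.

A {\it modulus} is a continuous, concave, strictly increasing function
$\omega$ on $[0,\infty)$ with $\omega(0)=0$. A $C^1$-smooth domain is
{\it $C^{1,\omega}$-smooth} if its unit normal $\nu$ locally satisfies
$|\nu(a)-\nu(b)|\le C\omega(|a-b|)$. Put
$$
\HH_\omega(E)=\lim_{\delta\to0}\,\inf\sum_j r_j^{2n-2}\omega(r_j),
$$
the infimum being taken over the countable coverings of $E$ by open balls of
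radii $r_j<\delta$. For $\omega(t)=t^\alpha$ this is comparable to the
Hausdorff measure $\HH^{2n-2+\alpha}$.

A sequence $D\ni z^k\to a\in\partial D$ is {\it nontangential} if
$|z^k-a|/\dist(z^k,\partial D)$ is bounded. For a $C^1$-smooth domain $D$,
call $a\in\partial D$ a {\it blow-up point} if there are a neighborhood $U$
of $a$, a function $u\in\PSH(D\cap U)$ and a nontangential sequence
$z^k\to a$ with $u(z^k)\to\infty$. No uniformity in $a$ is required. Let
$N(D)$ be the set of all other boundary points. The function $-\log\dist$
shows that every point of local pseudoconvexity is a blow-up point. In
particular, $N(D)=\varnothing$ if $D$ is pseudoconvex.

\begin{theorem}\label{main}
Let $n\ge2$, let $\BB$ be the unit ball of $\CC^n$, and let $\omega$ be a
modulus.

{\rm(a)} For every $\eps>0$ there are a non-pseudoconvex
$C^{1,\omega}$-smooth domain $D$ with $\BB\subset D\subset(1+\eps)\BB$, a
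compact nowhere dense subset $E$ of $\partial D$ with $\HH_\omega(E)<\eps$,
and a negative strictly plurisubharmonic function $u\in C^\infty(D)$ such that
$$
\lim_{z\to a}u(z)=0\quad(a\in\partial D\setminus E),\qquad
\limsup_{z\to a}u(z)=0\quad(a\in\partial D).
$$
In particular, $N(D)\subset E$. For $\omega(t)=t$, the domain can be given by
a defining function that is twice differentiable at every point and has
bounded second derivatives.

{\rm(b)} Every non-pseudoconvex $C^{1,\omega}$-smooth domain
$D\subset\CC^n$ satisfies $\HH_\omega(N(D))>0$. In particular,
$\HH_\omega(E)=0$ is impossible in {\rm(a)}.
\end{theorem}

By (a), statement (ii) already fails if the second derivatives exist
everywhere and are bounded, but are not assumed continuous. Part (a) also
shows that (b) becomes false if arbitrary sequences are allowed in the
definition of a blow-up point.

The principal assertion is (b). It belongs to the problem of removable sets
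for pseudoconvexity, which goes back to Grauert and Remmert \cite{GR}. The
closest earlier result is \cite[Theorem 1.1]{NT}: a bounded $C^{1,1}$-smooth
domain is pseudoconvex if its boundary is $C^2$-smooth and locally
pseudoconvex outside a closed set of zero area. Nguyen and Thomas asked
whether closed $\HH^{2n-2+\alpha}$-null sets are removable for
$C^{1,\alpha}$-smooth domains, $0<\alpha<1$, and gave non-removable sets of
dimension $2+\alpha$ in $\CC^2$. (For the corresponding theorem on
subharmonic functions, see \cite{SY}.) A special case of (b) answers their
question.

\begin{corollary}\label{holder}
Let $0<\alpha\le1$. A $C^{1,\alpha}$-smooth domain in $\CC^n$ that is locally
pseudoconvex at $\HH^{2n-2+\alpha}$-almost every boundary point is
pseudoconvex.
\end{corollary}

Theorem \ref{main}(b) says more, since $N(D)$ is not assumed closed and the
definition of a blow-up point does not involve pseudoconvexity nearby.

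When no modulus is prescribed, we obtain the following improvement of (i) for
$C^1$-smooth domains.

\begin{proposition}\label{c1}
If $D\subset\CC^n$ is a $C^1$-smooth domain and $N(D)$ has $\sigma$-finite
$\HH^{2n-2}$-measure, then $D$ is pseudoconvex.
\end{proposition}

\noindent{\it Remark.} This is sharp as well. Given a gauge
$h(t)=o(t^{2n-2})$, choose a modulus with $h(t)=o(t^{2n-2}\omega(t))$. For
the domain of Theorem \ref{main}(a), the set $N(D)$ then has zero Hausdorff
$h$-measure.
\smallskip

For $n=2$, the theorem of Nguyen and Thomas also holds for boundaries of
class $C^{1,\alpha}\cap W^{2,p}$ with $p>3$ and $\alpha>3/p$
\cite[Section 3]{NT}. Our method reaches $C^1\cap W^{2,1}$ in all dimensions.
By this we mean that $D$ is $C^1$-smooth and
$\nu\in W^{1,1}_{\rm loc}(\partial D)$. The second fundamental form, and hence
the Levi form, is then defined almost everywhere.

\begin{proposition}\label{sob}
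For a domain $D\subset\CC^n$ with boundary of class $C^1\cap W^{2,1}$, the
following are equivalent:

{\rm(a)} $D$ is pseudoconvex;

{\rm(b)} $\HH^{2n-1}(N(D))=0$;

{\rm(c)} the Levi form of $\partial D$ is positive semidefinite almost
everywhere.
\end{proposition}

The positive results rest on one observation. For graphs of slope less than
$1$, a positive multiple of the Levi form in a suitable direction is the
divergence of a monotone function of the gradient. This gives a comparison
principle that tolerates errors small in $L^1$. We push the boundary inwards,
by paraboloids near $N(D)$ and by superlevel sets of plurisubharmonic
functions elsewhere. Only the paraboloids produce an error, and $\HH_\omega$
controls its $L^1$-norm.

\section{Proof of Theorem \ref{main}(a)}

Outside $E$, our boundary will consist of pieces of spheres. This combines
two ideas from \cite{NPTZ}, the union of two balls and the use of a Cantor
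set. Integrated Cantor functions are used for a similar purpose in \cite{NT}.
The second case of the next proof is a variant of a classical construction of
discontinuous derivatives (cf.\ \cite{KS}).

\begin{lemma}\label{F}
Let $\omega$ be a modulus and $0<\beta<1/2$. There are a convex function
$F\in C^1(\RR)$ and a compact nowhere dense set $Q\subset[-\beta,\beta]$ such
that:

{\rm(i)} $F(0)=0$, $F(t)\ge3t^2$ near $0$, $|F'|\le\beta$, and
$|F'(s)-F'(t)|\le C\omega(|s-t|)$ for some constant $C$;

{\rm(ii)} $F$ is affine on each component of $\RR\setminus Q$;

{\rm(iii)} there are arbitrarily small $\ell>0$ for which $Q$ is covered by
at most $2\beta/\omega(\ell)$ intervals of length $\ell$.

If $\omega(t)/t$ is bounded, then moreover $F''$ exists everywhere and is
bounded.
\end{lemma}

\begin{proof}
By concavity $\omega(t)/t$ is non-increasing, so there are two cases.

{\it Case 1: $\omega(t)/t\to\infty$ as $t\to0$.} Choose $0<\ell_0\le\beta$
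with $\omega(\ell_0)\le\beta$, and define $\ell_k$ by
$\omega(\ell_k)=2^{-k}\omega(\ell_0)$. Then $\ell_{k+1}\le\ell_k/2$ and
$2^k\ell_k\to0$. Starting from $[0,\ell_0]$, replace each interval of
generation $k$ by the two closed intervals of length $\ell_{k+1}$ at its
ends. The limit set $Q_+$ is compact and has length zero. Let $g$ be its
Cantor function on $[0,\infty)$. Thus $g$ is continuous, non-decreasing and
locally constant off $Q_+$, $g(0)=0$, and $g$ increases by $\omega(\ell_k)$
on each interval of generation $k$.

Let $\ell_{k+1}\le\ell<\ell_k$. An interval of length $\ell$ meets at most
two intervals of generation $k$, so $g$ increases on it by at most
$2\omega(\ell_k)\le4\omega(\ell)$. The bound $4\omega(\ell)$ is trivial for
$\ell\ge\ell_0$. Also $g(\ell)\ge\omega(\ell_{k+1})\ge\omega(\ell)/2$, so
$g(\ell)/\ell\to\infty$ as $\ell\to0$. Hence $F(t)=\int_0^{|t|}g$ and
$Q=Q_+\cup(-Q_+)$ satisfy (i) and (ii), and (iii) holds with $\ell=\ell_k$.

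{\it Case 2: $\omega(t)\le\Lambda t$ for some $\Lambda\ge1$.} Let $(q_j)$
enumerate the non-zero rationals. Choose $c_j>0$ so that the lower
semicontinuous function
$$
P(t)=\sum_jc_j|t-q_j|^{-1/2}\in(0,\infty]
$$
satisfies $P(0)=1/2$. With $b=\beta/(8\Lambda)$, put
$$
Q=[-b,b]\cap\{P\le1\},\qquad f(t)=16\,(1-|t|/b)^+(1-P(t))^+.
$$
The set $Q$ is compact and contains no $q_j$, and $f=0$ off $Q$.

We claim that every $t$ is a Lebesgue point of $f$. Only $t\in Q$ needs an
argument. Let $d=|t-q_j|$. The mean of $|s-q_j|^{-1/2}$ over an interval of
length $\ell$ with endpoint $t$ is at most $\sqrt{2/d}$ if $\ell\le d/2$, and
is always at most $2\sqrt{2/\ell}$. So it never exceeds $4d^{-1/2}$. Since
$P(t)<\infty$, dominated convergence for series shows that the mean of
$|P-P(t)|$ over such intervals tends to $0$ with $\ell$. The claim follows.

Therefore $F(t)=\int_0^t(t-s)f(s)\,ds$ satisfies $F''=f$ everywhere. We have
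$0\le F''\le16$, $F''(0)=8$ and $|F'|\le8b\le\beta$. As
$\omega(t)\ge\omega(1)\min\{t,1\}$, we get (i). Property (ii) is clear, and
(iii) follows by cutting $[-b,b]$ into equal parts.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}(a).} Take $F$ and $Q$ from Lemma
\ref{F}, write $t=\Re z_1$, and set
$$
\rho(z)=|z|^2-1-F(t),\qquad D=\{\rho<0\},\qquad
E=\{z\in\partial D:t\in Q\}.
$$
Since $0\le F(t)\le\beta|t|$, we have $\BB\subset D\subset(1+\beta)\BB$. For
$|z|\ge1$ the radial derivative of $\rho$ is at least $2-\beta$. Hence $D$ is
a $C^{1,\omega}$-smooth domain, and $c\overline D\subset D$ for $0\le c<1$.
The assertion on second derivatives follows from the lemma.

The disc $\Gamma(\lambda)=(\lambda,0,\dots,0,1+\frac34\lambda^2)$ satisfies
$\Gamma(0)\in\partial D$ and, for small $\lambda\ne0$,
$$
\rho(\Gamma(\lambda))\le|\Gamma(\lambda)|^2-1-3(\Re\lambda)^2
=-\tfrac12|\lambda|^2+\tfrac9{16}|\lambda|^4<0.
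$$
The discs $c\,\Gamma$, $c\nearrow1$, violate the continuity principle. So $D$
is not pseudoconvex.

The map $(t,\xi)\mapsto(t,\sqrt{1+F(t)-t^2}\,\xi)$ is a homeomorphism of
$(-\frac12,\frac12)\times S^{2n-2}$ onto an open part of $\partial D$, with
Lipschitz constant bounded independently of $\beta$. It takes
$Q\times S^{2n-2}$ onto $E$. Thus $E$ is nowhere dense. Lemma \ref{F}(iii)
and the inequality $\omega(Cr)\le C\omega(r)$, $C\ge1$, give
$\HH_\omega(E)\le C_n\beta$. We choose $\beta<\min\{\eps,\eps/C_n\}$.

It remains to construct $u$. For $t\notin Q$, let $w(t)$ be the sum of
$1/|t-e|$ over the one or two finite endpoints $e$ of the component of
$\RR\setminus Q$ containing $t$. On $D\cap\{t\notin Q\}$ consider the smooth
functions $s=\sqrt{-\rho}$ and $v=-sw$. Let primes denote derivatives along a
real line run with unit speed. Then $|w'|\le w^2$, $w''\le2w^3$ and
$\rho''=2$. The last equality means that $-s''=(1+s'^2)/s$. Hence
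$$
v''=\frac ws(1+s'^2)-2s'w'-sw''
\ge\frac ws-\frac{sw'^2}w-sw''\ge\frac ws(1-3v^2).
$$
So the real Hessian of $v$ is positive definite where $v>-1/\sqrt3$.

Let $v_0=|z|^2/16-1/2$; on $D$ we have $-1/2\le v_0\le-1/4$. Take a smooth
convex function $\sigma$ with $\sigma(x)=|x|$ for $|x|\ge1/20$, and put
$$
u=\tfrac12\bigl(v+v_0+\sigma(v-v_0)\bigr).
$$
As $w\ge1/\dist(t,Q)$, the function $v$ tends to $-\infty$ at the points of
$D\cap\{t\in Q\}$. Near them $u=v_0$, so $u$ extends smoothly to $D$. It is
negative, and its real Hessian is positive definite because
$1/2+1/20<1/\sqrt3$. Near $a\in\partial D\setminus E$ we have $u=v\to0$.
Such points are dense in $\partial D$, so the upper limit of $u$ is $0$ at
every boundary point. Finally, $-\log(-u)$ shows that $N(D)\subset E$.\qed

\section{Proof of Theorem \ref{main}(b)}

Put $m=2n-1$ and write the points of $\CC^n$ as $(x,y)\in\RR^m\times\RR$.
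Here $z_1=x_1+ix_2$, $z_n=x_3+iy$, and $x_4,\dots,x_m$ are the remaining real
coordinates. The Levi form of a function $\rho$ on a vector $X$ is denoted by
$\LL\rho(X)$. Define $A:\RR^m\to\RR^m$ by $A_j=0$ for $j>3$ and
\begin{gather*}
A_1(p)=\frac{(1-p_3^2)p_1+2p_2p_3}{1+p_3^2},\qquad
A_2(p)=\frac{(1-p_3^2)p_2-2p_1p_3}{1+p_3^2},\\
A_3(p)=\frac{(p_1^2+p_2^2)p_3}{1+p_3^2}.
\end{gather*}
Let $S(p)$ be the symmetric part of the Jacobian matrix of $A$, and set
$$
\mu(p)=\frac{1-p_3^2}{(1+p_3^2)^2},\qquad
L\tau=\Div A(\nabla\tau)=\tr\bigl(S(\nabla\tau)\nabla^2\tau\bigr).
$$

We begin with three lemmas on $L$. Writing the Levi operator by means of two
gradient-dependent vector fields is standard (see \cite{CLM}), and so is its
interpretation by touching test functions (see \cite{ST}). What we need in
addition is the monotone field $A$.

\begin{lemma}\label{div}
{\rm(i)} If $|p|,|q|\le1$, then $S(p)\ge0$, $\tr S(p)\le4$, and
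\begin{equation}\label{mon}
(A(p)-A(q))\cdot(p-q)\ge0.
\end{equation}

{\rm(ii)} Let $\tau\in C^2$, $\rho(x,y)=\tau(x)-y$ and $p=\nabla\tau(x)$.
Then the vector $X=(1-ip_3,0,\dots,0,p_2+ip_1)$ is complex tangent to
$\{\rho=0\}$ at $(x,\tau(x))$, and $L\tau(x)=4\mu(p)\LL\rho(X)$.
\end{lemma}

\begin{proof}
The derivatives of $p_3/(1+p_3^2)$ and $(1-p_3^2)/(1+p_3^2)$ are $\mu$ and
$-4p_3/(1+p_3^2)^2$. Hence
\begin{gather*}
\partial_1A_1=\partial_2A_2=\mu(1+p_3^2),\qquad
\partial_3A_3=\mu(p_1^2+p_2^2),\\
\partial_2A_1+\partial_1A_2=0,\qquad
\partial_3A_1+\partial_1A_3=2\mu(p_2-p_1p_3),\\
\partial_3A_2+\partial_2A_3=-2\mu(p_1+p_2p_3).
\end{gather*}
In other words, $S=\mu\,(\xi\otimes\xi+\eta\otimes\eta)$, where
$$
\xi=(1,-p_3,p_2,0,\dots,0),\qquad\eta=(p_3,1,-p_1,0,\dots,0).
$$
This gives the bounds on $S$. Integration along the segment $[q,p]$ gives
\eqref{mon}.

In real coordinates $X=(\xi,p_1)$ and $iX=(\eta,p_2)$. Both vectors are
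tangent to the graph, since $p\cdot\xi=p_1$ and $p\cdot\eta=p_2$. Finally,
$$
4\LL\rho(X)=\nabla^2\rho(X,X)+\nabla^2\rho(iX,iX)
=\nabla^2\tau(\xi,\xi)+\nabla^2\tau(\eta,\eta).\qedhere
$$
\end{proof}

Call a function $\psi$ on an open set $V\subset\RR^m$ {\it admissible} if it
is locally Lipschitz and $|\nabla\psi|\le1$ a.e. For such $\psi$ and
$0\le f\in L^1(V)$, we write $L\psi\ge-f$ on $V$ if
$$
\int A(\nabla\psi)\cdot\nabla\theta\le\int f\theta
$$
for every Lipschitz function $\theta\ge0$ with compact support in $V$. By
mollification it is enough to test smooth $\theta$. By a partition of unity
the property is local.

\begin{lemma}\label{max}
If $\psi_1,\psi_2$ are admissible and $L\psi_j\ge-f$ on $V$ for $j=1,2$, then
$L\max\{\psi_1,\psi_2\}\ge-f$ on $V$.
\end{lemma}

\begin{proof}
Let $H_k=\min\{1,k(\psi_1-\psi_2)^+\}$. Test the two inequalities with
$\theta H_k$ and $\theta(1-H_k)$, respectively, and add them. By \eqref{mon},
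the term $\theta\,(A(\nabla\psi_1)-A(\nabla\psi_2))\cdot\nabla H_k$ is
non-negative. Hence
$$
\int\bigl(H_kA(\nabla\psi_1)+(1-H_k)A(\nabla\psi_2)\bigr)\cdot\nabla\theta
\le\int f\theta.
$$
The gradient of the maximum equals $\nabla\psi_1$ a.e.\ on
$\{\psi_1>\psi_2\}$ and $\nabla\psi_2$ a.e.\ elsewhere. So it remains to let
$k\to\infty$.
\end{proof}

A continuous function $\psi$ is a {\it viscosity subsolution} on $V$ if
$L\tau(x)\ge0$ whenever $\tau\in C^2$ and $\psi-\tau$ has a local maximum at
$x\in V$. The next proof follows the regularization method used for the
$p$-Laplacian in \cite{JJ}.

\begin{lemma}\label{visc}
An admissible viscosity subsolution $\psi$ on $V$ satisfies $L\psi\ge0$ on
$V$.
\end{lemma}

\begin{proof}
Take open balls $B_0\Subset B_1\Subset V$. For small $t>0$ and $x\in B_0$, put
$$
\psi_t(x)=\max_{|s|\le2t}\Bigl(\psi(x+s)-\frac{|s|^2}{2t}\Bigr)
=\max_{x'\in\overline{B_1}}\Bigl(\psi(x')-\frac{|x'-x|^2}{2t}\Bigr).
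$$
The two maxima agree because $\psi$ is $1$-Lipschitz on $\overline{B_1}$. By
the second formula, $\psi_t+|x|^2/(2t)$ is convex. By the first, $\psi_t$ is
$1$-Lipschitz. It is also a viscosity subsolution: if $\psi_t-\tau$ has a
local maximum at $x$, then so does $\psi(\cdot+s)-\tau$, where $s$ is optimal
for $x$.

By Alexandrov's theorem \cite[Section 6.4]{EG}, $\psi_t$ has a second order
Taylor polynomial $T_x$ at almost every $x$. Testing with
$T_x+c|\cdot-x|^2$ and letting $c\searrow0$ gives $LT_x(x)\ge0$. At such a
point the first and second derivatives of the mollifications
$\psi_{t,\delta}$ tend to those of $T_x$. Moreover,
$|\nabla\psi_{t,\delta}|\le1$ and $\nabla^2\psi_{t,\delta}\ge-I/t$, so
$L\psi_{t,\delta}\ge-4/t$. For $0\le\theta\in C_0^\infty(B_0)$, Fatou's lemma
yields
\begin{equation}\label{fatou}
-\int A(\nabla\psi_t)\cdot\nabla\theta
=\lim_{\delta\to0}\int\theta\,L\psi_{t,\delta}\ge0.
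\end{equation}

Let $t\to0$ along a sequence. For almost every $x$, all the gradients
$p=\nabla\psi(x)$ and $p^t=\nabla\psi_t(x)$ exist. By the second formula for
$\psi_t$, the optimal $s$ at $x$ is $tp^t$. Comparing it with $s=tp$ and
dividing by $t$, we get
$$
p\cdot p^t-|p^t|^2/2\ge|p|^2/2-o(1),
$$
that is, $p^t\to p$. Dominated convergence in \eqref{fatou} completes the
proof.
\end{proof}

In the next three lemmas, $\Omega\subset\RR^m$ is an open ball and $\phi$ is
a $C^1$-function near $\overline\Omega$ with $|\nabla\phi|\le1/2$. The domain
$D$ coincides with $\{y>\phi(x)\}$ in a neighborhood of the graph of $\phi$
over $\Omega$. We write $B(x,r)$ for open balls in $\RR^m$.

For $\eps>0$ and $0\le f\in L^1(\Omega)$, let $\FF(\eps,f)$ be the family of
admissible functions $\psi$ on $\Omega$ such that
$$
\phi\le\psi\le\phi+\eps,\qquad L\psi\ge-f\ \text{ on }\{\psi>\phi\}.
$$
This family increases with $\eps$ and $f$. It is closed under finite maxima.
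Indeed, $\{\max\{\psi_1,\psi_2\}>\phi\}$ is covered by the open sets
$\{\psi_1\ne\psi_2\}$ and $\{\min\{\psi_1,\psi_2\}>\phi\}$. On the first the
inequality is clear, and on the second Lemma \ref{max} applies.

Call $E\subset\Omega$ {\it negligible} if for every $\eps>0$ there is an
$f\ge0$ with $\int_\Omega f\le\eps$ such that the open sets $\{\psi>\phi\}$,
$\psi\in\FF(\eps,f)$, cover $E$. We shall use two consequences of the
definition:
\smallskip

(N1) a countable union of negligible sets is negligible (use $2^{-j}\eps$ for
the $j$-th set and add the functions $f$);

(N2) for a compact subset of a negligible set, a single $\psi$ suffices (take
a finite subcover and the maximum).

\begin{lemma}\label{small}
A set $E\subset\Omega$ is negligible in each of the following cases:

{\rm(i)} $|\nabla\phi(x)-\nabla\phi(x')|\le C\omega(|x-x'|)$ on $\Omega$ and
$\HH_\omega(E)=0$;

{\rm(ii)} $E$ has $\sigma$-finite $\HH^{m-1}$-measure.
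\end{lemma}

\begin{proof}
(i) Replacing $\omega$ by $C\omega$, we may assume that $C=1$. Cover $E$ by
balls $B(x^j,r_j)$ with $x^j\in E$ and with $\sum r_j^{m-1}\omega_j$ as small
as we please, where $\omega_j=\omega(r_j)$. Then $r_j$ and $\omega_j$ are
uniformly small too. Let $T_j$ be the first order Taylor polynomial of $\phi$
at $x^j$, and write $s=|x-x^j|$. Thus $|\phi-T_j|\le s\omega(s)$. Put
$$
P_j=T_j+4r_j\omega_j-2\omega_js^2/r_j,\qquad\psi_j=\max\{\phi,P_j\}.
$$
If $s\le r_j$, then $P_j\ge T_j+2r_j\omega_j>\phi$. If $s\ge2r_j$, then
$\omega(s)\le\omega_js/r_j$, so
$$
P_j\le T_j-\omega_js^2/r_j\le\phi.
$$
If $s\le2r_j$, then $P_j-\phi\le8r_j\omega_j\le\eps$ and
$|\nabla P_j|\le1/2+8\omega_j\le1$, whence
$$
LP_j=-\frac{4\omega_j}{r_j}\tr S(\nabla P_j)\ge-\frac{16\omega_j}{r_j}.
$$
So all the $\psi_j$ belong to $\FF(\eps,f)$, where
$$
f=16\sum_j\frac{\omega_j}{r_j}\mathbf 1_{B(x^j,2r_j)},\qquad
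\int f\le C_m\sum_jr_j^{m-1}\omega_j\le\eps.
$$

(ii) Since $\nabla\phi$ is bounded and uniformly continuous on $\Omega$, it
satisfies the condition in (i) for some modulus $\omega$. Sets of finite
$\HH^{m-1}$-measure are $\HH_\omega$-null, because $\omega(r)\to0$ as
$r\to0$.
\end{proof}

\begin{lemma}\label{good}
The set $G$ of all $x\in\Omega$ for which $(x,\phi(x))$ is a blow-up point of
$D$ is negligible.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $x^0\in G$. We find $r=r(x^0)>0$ with the following
property. For every small $\delta>0$ there is an admissible $\psi$ on
$B(x^0,r)\Subset\Omega$ such that
\begin{equation}\label{dent}
\phi\le\psi\le\phi+\delta,\qquad\psi(x^0)>\phi(x^0),\qquad
L\psi\ge0\ \text{ on }\{\psi>\phi\}.
\end{equation}

Let $a=(x^0,\phi(x^0))$ and $p=\nabla\phi(x^0)$. Take $U$, $u$ and
$z^k=(x^k,y^k)$, $k\ge1$, as in the definition of a blow-up point. For some
$\kappa\in(0,1/4]$ and all large $k$,
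\begin{equation}\label{nt}
y^k-\phi(x^k)\ge\dist(z^k,\partial D)\ge2\kappa|z^k-a|.
\end{equation}
Choose $r$ so small that $B^*=\overline{B(x^0,2r)}\subset\Omega$, that
$|\nabla\phi-p|\le\kappa/2$ on $B^*$, and that
$$
Z=\{(x,y):x\in B^*,\ \phi(x)<y\le\phi(x)+r\}\subset D\cap U.
$$
With $\gamma(s)=p\cdot s-\kappa|s|$, we have for $x,x'\in B^*$
\begin{equation}\label{cone}
\tfrac\kappa2|x-x'|\le\phi(x)-\phi(x')-\gamma(x-x')
\le\tfrac{3\kappa}2|x-x'|.
\end{equation}

Let $0<\delta<\kappa r/2$. Choose $M\in\RR$ with $u<M$ on the compact set
$Z\cap\{y\ge\phi(x)+\delta\}$. Let $K$ be the union of $Z\cap\{u\ge M\}$ and
the graph of $\phi$ over $B^*$. It is compact, as $u$ is upper
semicontinuous, and $0\le y-\phi(x)<\delta$ on $K$. Define
$$
\psi(x)=\max_{(x',y')\in K}\bigl(y'+\gamma(x-x')\bigr),\qquad x\in B(x^0,r).
$$
This function is $\frac34$-Lipschitz. Taking $(x',y')=(x,\phi(x))$ gives
$\psi\ge\phi$, and \eqref{cone} gives $\psi\le\phi+\delta$. For large $k$ we
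have $z^k\in K$, so by \eqref{nt} and \eqref{cone}
$$
\psi(x^0)\ge y^k+\gamma(x^0-x^k)\ge\phi(x^0)+\tfrac\kappa2|z^k-a|>\phi(x^0).
$$

By Lemma \ref{visc}, it remains to show that $\psi$ is a viscosity
subsolution on $\{\psi>\phi\}$. Let $x$ be a point of this set, and let the
maximum defining $\psi(x)$ be attained at $b=(x',y')$. By \eqref{cone},
$$
0<\psi(x)-\phi(x)\le y'-\phi(x')-\tfrac\kappa2|x-x'|.
$$
Hence $0<y'-\phi(x')<\delta<r$ and $|x-x'|<2\delta/\kappa<r$. So $b$ is an
interior point of $Z$, and $u(b)\ge M$.

Suppose that $\psi-\tau$ has a local maximum at $x$ and that $L\tau(x)<0$.
Note that $|\nabla\tau(x)|\le3/4$. If $(x'+s,y)\in K$ and $s$ is small, then
$$
y-y'\le\psi(x+s)-\psi(x)\le\tau(x+s)-\tau(x).
$$
Thus, near $b$, we have $u<M$ wherever the function
$$
\rho(x'+s,y)=y'+\tau(x+s)-\tau(x)-y
$$
is negative. Also $\rho(b)=0$, and Lemma \ref{div}(ii) gives a complex
tangent vector $X$ at $b$ with $\LL\rho(X)<0$. Since $\partial\rho(b)\ne0$,
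we can choose $Y\in\CC^n$ so that the disc
$\Gamma(\lambda)=b+\lambda X+\lambda^2Y$ satisfies
$$
\rho(\Gamma(\lambda))=|\lambda|^2\LL\rho(X)+o(|\lambda|^2).
$$
Then $u(\Gamma(\lambda))<M\le u(\Gamma(0))$ for all small $\lambda\ne0$. This
contradicts the sub-mean value inequality and proves \eqref{dent}.
\smallskip

{\it Step 2.} We now extend these local functions to $\Omega$. For an open
ball $B\Subset\Omega$ with rational center and radius, let
$$
G_B=\{x^0\in G\cap B:\overline B\subset B(x^0,r(x^0))\}.
$$
These countably many sets cover $G$. By (N1) it suffices to show that each of
them is negligible.

Fix $\eps>0$. The sphere $\partial B$ is negligible by Lemma \ref{small}(ii).
By (N2) there are $f\ge0$ with $\int f\le\eps$ and $\psi_0\in\FF(\eps,f)$
with $\psi_0>\phi$ on $\partial B$. Given $x^0\in G_B$, take $\psi$ as in
\eqref{dent} with $\delta<\min_{\partial B}(\psi_0-\phi)\le\eps$. Put
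$\widetilde\psi=\max\{\psi_0,\psi\}$ on $B$ and $\widetilde\psi=\psi_0$ on
$\Omega\setminus B$. Then $\widetilde\psi=\psi_0$ near $\partial B$, and the
argument for finite maxima, applied in $B$, shows that
$\widetilde\psi\in\FF(\eps,f)$. We have $\widetilde\psi(x^0)>\phi(x^0)$, and
$f$ does not depend on $x^0$. So $G_B$ is negligible.
\end{proof}

\begin{lemma}\label{comp}
If $\Omega$ is negligible, then $\phi$ is a viscosity subsolution on $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $\phi-\tau$ has a local maximum at $x^0$ and that
$L\tau(x^0)<0$. We may assume that $\tau(x^0)=\phi(x^0)$. Put
$\chi=\tau+c|x-x^0|^2$. For suitable small $c,R>0$, on
$B=\overline{B(x^0,R)}\subset\Omega$ we have
$$
\chi\ge\phi+c|x-x^0|^2,\qquad|\nabla\chi|\le1,\qquad L\chi\le-c.
$$
Let $t=cR^2/2$ and $0<\eps<t$. By (N2) there are $f\ge0$ with
$\int f\le\eps$ and $\psi\in\FF(\eps,f)$ with $\psi>\phi$ on $B$. The
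function $\theta=(\psi-\chi+t)^+$ on $B$ vanishes near $\partial B$ and is at
most $2t$. Almost everywhere, $\nabla\theta$ is either $0$ or
$\nabla\psi-\nabla\chi$. Integration by parts and \eqref{mon} give
$$
c\int_B\theta\le\int_BA(\nabla\chi)\cdot\nabla\theta
\le\int_BA(\nabla\psi)\cdot\nabla\theta\le\int_Bf\theta\le2t\eps.
$$
On the other hand, $\int_B\theta\ge\int_B(\phi-\chi+t)^+$. The last integral
is positive and independent of $\eps$. Letting $\eps\to0$ gives a
contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}(b).} We use
\cite[Theorem 4.1.25]{Hor}. It states that for a non-pseudoconvex open set
$D\subset\CC^n$ there are a point $a\in\partial D$, a real quadratic
polynomial $q$ with $q(a)=0$ and $dq(a)\ne0$, and a vector $X$, complex
tangent to $\{q=0\}$ at $a$, such that $\LL q(X)<0$ and $D$ contains all
points near $a$ at which $q<0$.

Since $D$ is $C^1$-smooth, $D$ and $\{q<0\}$ have the same inner normal at
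$a$. After a translation and a unitary map, $a=0$, this normal is
$\partial/\partial y$, and $X$ is a multiple of $(1,0,\dots,0)$. Near $0$ we
then have $D=\{y>\phi(x)\}$ and $\{q<0\}=\{y>\tau(x)\}$. Here $\tau$ is
smooth, $\phi\le\tau$, and both functions vanish at $0$ together with their
gradients. By Lemma \ref{div}(ii), $L\tau(0)<0$.

Let $\Omega$ be a small ball centered at $0$. By Lemma \ref{comp}, $\Omega$
is not negligible. By Lemma \ref{good} and (N1),
\begin{equation}\label{key}
E_0=\{x\in\Omega:(x,\phi(x))\in N(D)\}\quad\text{is not negligible.}
\end{equation}
Up to this point we have used only that $D$ is $C^1$-smooth and not
pseudoconvex.

If $D$ is $C^{1,\omega}$-smooth and $\Omega$ is small enough, then
$\nabla\phi$ satisfies the condition in Lemma \ref{small}(i). So
\eqref{key} implies $\HH_\omega(E_0)>0$. Orthogonal projections do not
increase $\HH_\omega$, and therefore $\HH_\omega(N(D))>0$.\qed

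\section{Proofs of Propositions \ref{c1} and \ref{sob}}

\noindent{\it Proof of Proposition \ref{c1}.} Suppose that $D$ is not
pseudoconvex, and take $E_0$ as in \eqref{key}. It lies in a projection of
$N(D)$, so it has $\sigma$-finite $\HH^{m-1}$-measure. By Lemma
\ref{small}(ii) it is negligible, a contradiction.\qed
\smallskip

\noindent{\it Proof of Proposition \ref{sob}.} In a small graph chart as
above, $\phi\in W^{2,1}(\Omega)$. By the chain rule,
$A(\nabla\phi)\in W^{1,1}(\Omega)$ and $L\phi$ is the integrable function
$\tr(S(\nabla\phi)\nabla^2\phi)$. The formula in Lemma \ref{div}(ii) holds
for $\phi$ almost everywhere.

(a)$\Rightarrow$(b) is clear, since $N(D)=\varnothing$.

(b)$\Rightarrow$(a). Otherwise, the set $E_0$ in \eqref{key} has Lebesgue
measure zero. Let $\eps>0$ and let $O$ be open with
$E_0\subset O\subset\Omega$. Choose $\zeta\in C^\infty(\RR^m)$ with
$$
\{\zeta>0\}=O,\qquad0\le\zeta\le\eps,\qquad|\nabla\zeta|\le1/2,\qquad
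|\nabla^2\zeta|\le1.
$$
By the chain rule, $\phi+\zeta\in\FF(\eps,f)$ for
$f=C_m(1+|\nabla^2\phi|)\mathbf 1_O$. If the measure of $O$ is small enough,
then $\int f\le\eps$. So $E_0$ is negligible, contrary to \eqref{key}.

(c)$\Rightarrow$(a). In every chart $L\phi\ge0$ a.e., so
$\phi+\eps\in\FF(\eps,0)$ for all $\eps>0$. Hence every subset of $\Omega$ is
negligible, and \eqref{key} cannot occur.

(a)$\Rightarrow$(c). Fix a chart with $\Omega$ centered at $0$. All boundary
points are blow-up points, so Lemmas \ref{good}, \ref{comp} and \ref{visc}
give $L\phi\ge0$ a.e. The complex tangent hyperplane projects isomorphically
onto the space $\CC^{n-1}$ of the first $n-1$ variables. By Lemma
\ref{div}(ii), the Levi form is a.e.\ non-negative on the complex tangent
line lying over the $z_1$-axis. Repeating this after each member of a
countable dense set of unitary maps of $\CC^{n-1}$ gives (c).\qed

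\end{document}
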